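\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf A Direct Proof of the Lipschitz Estimates\\ in Almost-Periodic Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the uniform Lipschitz estimates of Armstrong and Shen for elliptic systems with almost-periodic coefficients in bounded $C^{1,\alpha}$ domains. One argument covers both the Dirichlet and the Neumann problem. Instead of iterating over scales, we test the equation against a solution of an adjoint problem with constant coefficients and absorb the error. The only regularity theorem used is the classical Schauder estimate. The proof requires only a Dini condition on the modulus of almost periodicity, so the logarithmic decay exponents $N>5/2$ and $N>3$ of the original theorems are both improved to $N>1$.
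\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to give a short proof of the Lipschitz estimates obtained by Armstrong and Shen \cite{AS} for the operators
\begin{equation}
\cL_\e=-\dv\big(A^\e\nabla\big),\qquad A^\e(x)=A(x/\e),\qquad \e>0,
\end{equation}
with almost-periodic coefficients. The unknowns take values in $\R^m$. For $y\in\R^d$, the coefficient $A(y)$ is a linear map of $\R^{m\times d}$ into itself, not necessarily symmetric. We suppose that $A$ is elliptic and bounded,
\begin{equation}\label{ell}
A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y)\xi|\le\mu^{-1}|\xi|
\qquad\text{for } y\in\R^d,\ \xi\in\R^{m\times d},
\end{equation}
and H\"older continuous,
\begin{equation}\label{hol}
|A(x)-A(y)|\le\tau|x-y|^\lambda\qquad\text{for } x,y\in\R^d,
\end{equation}
where $\mu,\lambda\in(0,1]$ and $\tau>0$. Its almost periodicity is measured by the bounded, nonincreasing function
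\begin{equation}
\rho(R)=\sup_{y\in\R^d}\ \inf_{|z|\le R}\|A(\cdot+y)-A(\cdot+z)\|_{L^\infty(\R^d)},
\end{equation}
on which we impose the Dini condition
\begin{equation}\label{dini}
\int_1^\infty\rho(R)\,\frac{dR}{R}<\infty .
\end{equation}

Let $\Omega\subset\R^d$ be a bounded $C^{1,\alpha}$ domain, $0<\alpha\le1$, with outward unit normal $n$. We consider the Dirichlet problem
\begin{equation}\label{DP}
\cL_\e(u_\e)=F\quad\text{in }\Omega,\qquad u_\e=f\quad\text{on }\partial\Omega,
\end{equation}
and the Neumann problem
\begin{equation}\label{NP}
\cL_\e(u_\e)=F\quad\text{in }\Omega,\qquad n\cdot A^\e\nabla u_\e=g\quad\text{on }\partial\Omega .
\end{equation}
We prove the following two theorems.

\begin{theorem}\label{thm-D}
Assume \eqref{ell}, \eqref{hol} and \eqref{dini}, and let $p>d$ and $0<\beta<\alpha$. Every weak solution $u_\e\in H^1(\Omega;\R^m)$ of \eqref{DP} satisfies
\begin{equation}
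\|\nabla u_\e\|_{L^\infty(\Omega)}\le C\big\{\|F\|_{L^p(\Omega)}+\|f\|_{C^{1,\beta}(\partial\Omega)}\big\},
\end{equation}
with a constant $C$ determined by $p$, $\beta$, $A$ and $\Omega$.
\end{theorem}

\begin{theorem}\label{thm-N}
Under the same assumptions, every weak solution $u_\e\in H^1(\Omega;\R^m)$ of \eqref{NP} satisfies
\begin{equation}
\|\nabla u_\e\|_{L^\infty(\Omega)}\le C\big\{\|F\|_{L^p(\Omega)}+\|g\|_{C^{\beta}(\partial\Omega)}\big\},
\end{equation}
with a constant $C$ determined by $p$, $\beta$, $A$ and $\Omega$.
\end{theorem}

The main results of \cite{AS}, Theorems 1.1 and 1.2 there, give these estimates when $\rho(R)\le C_0[\log R]^{-N}$ for $R\ge2$, with $N>5/2$ for \eqref{DP} and $N>3$ for \eqref{NP}. Such a bound implies \eqref{dini} as soon as $N>1$, so both results are contained in the theorems above. We do not revisit the $W^{1,p}$ and maximal function estimates of \cite{AS}.

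For periodic coefficients, Theorem \ref{thm-D} goes back to Avellaneda and Lin \cite{AL}, and Theorem \ref{thm-N}, with $A$ symmetric, to Kenig, Lin and Shen \cite{KLS}. Both works use compactness and boundary correctors. The proof in \cite{AS} follows the scheme of Armstrong and Smart \cite{ASm}, and has three stages. A convergence rate for boundary value problems is derived from a two-scale expansion, using bounds on approximate correctors that rest on the uniform H\"older estimates of \cite{S15}. The rate is then turned into an improvement of flatness, separately in the interior and for each boundary condition. Finally this improvement is iterated down to the scale $\e$.

Shen \cite{S17} streamlined this scheme in the periodic case. Shen and Zhuge \cite{SZ} and Zhuge \cite{Z} extended it to coefficients that are almost periodic in the sense of Weyl, assuming logarithmic decay of a related modulus with exponent greater than $3$. An iteration of Campanato type also underlies \cite{GNO}, the recent boundary estimates of Bella, Fischer, Josien and Raithel \cite{BFJR}, and the Dini criterion with which Niu, Wang, Xu and Zhuge \cite{NWXZ} treat quasiperiodic coefficients with arbitrary frequencies.

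Our proof uses none of the three stages. Let $u_0$ solve the same boundary value problem as $u_\e$ for the homogenized matrix $\hA$, and let $v$ solve $-\dv(\hA^*\nabla v)=h$ with zero boundary data. Then
\begin{equation}\label{idea}
\int_\Omega h\cdot(u_\e-u_0)=\int_\Omega(\hA-A^\e)\nabla u_\e\cdot\nabla v .
\end{equation}
We choose $h$ so that the left side is the mean oscillation of $u_\e-u_0$ on a ball of radius $r=K\e$, divided by $r$. At distance $s$ from this ball, $\nabla v$ has size $s^{-d}$ and varies on the scale $s$, whereas $(\hA-A^\e)\nabla u_\e$ has small averages on the shorter scale $\sqrt{\e s}$. Thus, if $M$ is the largest $L^2$ average of $\nabla u_\e$ over balls of radius $r$, each dyadic shell contributes a small multiple of $M$ to \eqref{idea}. By \eqref{dini} these multiples have a small sum when $K$ is large, and Caccioppoli's inequality gives $M\le C\,(\text{data})+M/2$. The boundary condition affects only the choice of test functions. Boundary layers cost a power of $\e/s$ and nothing in terms of $\rho$, which therefore enters the estimate of \eqref{idea} linearly.

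Several ingredients are borrowed, although we prove what we need of them. Approximate correctors are classical \cite{K,PV}, and so is their construction with an exponential weight. Estimating them by comparing translates is the method of \cite{S15}, developed further in \cite{AGK,SZ}. Lemma \ref{lem-tartar} is a quantitative form of Tartar's method of oscillating test functions \cite{MT}. Bounds of this type on the averaged flux of an arbitrary solution, and the finite-volume matrices in the proof of Theorem \ref{thm-flux}, are familiar from the coarse-graining theory of Armstrong and Kuusi \cite{AK}. Duality is a standard route to $L^2$ error estimates (see \cite{Su}), and Lemma \ref{lem-dual} is a version of the usual decay estimate for Green functions. What appears to be new is the use of \eqref{idea} and absorption in place of the iteration, together with the sufficiency of \eqref{dini}.

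We end the introduction with notation. We write $B_r=B(0,r)$, $\fint_E$ for the average over $E$, $a^*$ for the adjoint of $a$, and $\phi\otimes\nabla\eta$ for the matrix $(\phi^k\partial_i\eta)$. We fix an even function $\varphi\in C_0^\infty(B_1)$ with $\varphi\ge0$ and $\int\varphi=1$, and set $\varphi_t(x)=t^{-d}\varphi(x/t)$. Constants $C$ never depend on $\e$, on the data, or on the centers and radii of the balls involved. We assume $d\ge2$. If $d=1$, the oscillation of $A^\e u_\e'$ is at most $\|F\|_{L^1}$, and both theorems follow from the energy estimate.

\section{Approximate correctors and homogenization of the flux}

In this section we construct $\hA$ and show that $(A^\e-\hA)\nabla u$ is weakly small for every solution $u$. Only \eqref{ell} is assumed, and the constants depend only on $d$, $m$ and $\mu$. The error is measured by
$$
\omega(T)=\rho(\sqrt T)+\frac1{\sqrt T},\qquad T\ge1 .
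$$

\subsection{Estimates for the approximate correctors}

We scale the correctors so that the zero-order term in their equation has coefficient one.

\begin{lemma}\label{lem-corr}
Let $T\ge1$ and $a(x)=A^*(Tx)$. For each $\xi\in\R^{m\times d}$ there is a solution $\chi\in H^1_{\rm loc}(\R^d;\R^m)$, depending linearly on $\xi$, of
\begin{equation}\label{corr}
\chi=\dv q\quad\text{in }\R^d,\qquad q=a(\xi+\nabla\chi),
\end{equation}
with the following property. The constants $\bar\chi=\int\varphi\chi$ and $\bar q=\int\varphi q$ satisfy $|\bar q|\le C|\xi|$ and, for every ball $B$ of radius one,
\begin{equation}\label{corr-est}
\|\chi-\bar\chi\|_{L^2(B)}+\|q-\bar q\|_{H^{-1}(B)}\le C\omega(T)|\xi| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(x)=\exp(-\mu^2|x|)$, and let $H$ be the Hilbert space with norm $\|\phi\|_H^2=\int\gamma(|\phi|^2+|\nabla\phi|^2)$. Compactly supported functions are dense in $H$, and translations map $H$ onto itself. Since $|\nabla\gamma|=\mu^2\gamma$, the bilinear form
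$$
(\phi,\psi)\mapsto\int_{\R^d}\big\{\phi\cdot\gamma\psi+a\nabla\phi\cdot\nabla(\gamma\psi)\big\}
$$
is bounded on $H$, and it is coercive with constant $\mu/2$. By the Lax--Milgram theorem, if $\int\gamma|E|^2<\infty$, the equation
\begin{equation}\label{massive}
\phi-\dv(a\nabla\phi)=\dv E
\end{equation}
has exactly one solution in $H$, and $\|\phi\|_H^2\le C\int\gamma|E|^2$. The same is true for every translate of $a$. We let $\chi$ be the solution with $E=a\xi$, and we may assume $|\xi|=1$.

Write $X_y=X(\cdot+y)$ for any function $X$. Then $\chi_y$ is the corresponding solution for $a_y$, so $\|\chi_y\|_H\le C$ for all $y$. In particular $|\bar q|\le C$. Given $y\in\R^d$, the definition of $\rho$ provides $z$ with $|z|\le T^{-1/2}$ and $\|a_y-a_z\|_\infty\le\omega(T)$. The difference $\chi_y-\chi_z$ solves \eqref{massive} with coefficient $a_y$ and with $E=(a_y-a_z)(\xi+\nabla\chi_z)$. Moreover $q_y-q_z=a_y\nabla(\chi_y-\chi_z)+E$. Hence
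$$
\|\chi_y-\chi_z\|_{L^2(B_1)}+\|q_y-q_z\|_{L^2(B_1)}\le C\omega(T).
$$
On the other hand, as $|z|\le1$,
$$
\|\chi_z-\chi\|_{L^2(B_1)}\le|z|\,\|\nabla\chi\|_{L^2(B_2)},\qquad
\|q_z-q\|_{H^{-1}(B_1)}\le|z|\,\|q\|_{L^2(B_2)},
$$
where the second bound is obtained by moving the translation onto the test function.

Now let $X$ stand either for $\chi$, with $\|\cdot\|$ the norm of $L^2(B_1)$, or for $q$, with $\|\cdot\|$ the norm of $H^{-1}(B_1)$. We have shown that
\begin{equation}\label{transl}
\|X_y-X\|\le C\omega(T)\qquad\text{for all }y\in\R^d .
\end{equation}
Averaging in $y$ with weight $\varphi$ gives $\|\varphi*X-X\|\le C\omega(T)$. Testing $X_y-X$ against $\varphi$ gives $|\varphi*X(y)-\bar X|\le C\omega(T)$ for all $y$. Therefore $\|X-\bar X\|\le C\omega(T)$, and by \eqref{transl} the same bound holds for $X_y-\bar X$. This is \eqref{corr-est}.
\end{proof}

Since $\bar q$ is linear in $\xi$, the formula $A_T^*\xi=\bar q$ defines a constant matrix $A_T$, and $|A_T|\le C$.

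\subsection{Averages of the flux}

\begin{lemma}\label{lem-tartar}
Let $t\ge\e$ and $T=t/\e$. If $u\in H^1(B(y,t);\R^m)$ and $\cL_\e(u)=F\in L^2$ in $B(y,t)$, then
$$
\big|\varphi_t*\big((A^\e-A_T)\nabla u\big)(y)\big|
\le C\omega(T)\left(\fint_{B(y,t)}|\nabla u|^2+t^2|F|^2\right)^{1/2}.
$$
\end{lemma}

\begin{proof}
Passing to $t^{-1}u(tx)$, we may assume $t=1$, so that $A^\e(x)=A(Tx)$. Let $B=B(y,1)$ and $\eta=\varphi(\cdot-y)$. Subtract a constant from $u$ so that $\int\eta u=0$; then $\|u\|_{H^1(B)}\le C\|\nabla u\|_{L^2(B)}$. Take $\chi$ and $q$ from Lemma \ref{lem-corr}, with $|\xi|=1$. By the definitions of $q$ and $A_T$,
$$
(A^\e-A_T)\nabla u\cdot\xi=(q-\bar q)\cdot\nabla u-A^\e\nabla u\cdot\nabla\chi .
$$
We multiply by $\eta$ and integrate. For the first term we test $\dv(q-\bar q)=\chi$ with $\eta u$ and use $\int\eta u=0$. For the second we test the equation for $u$ with $\eta(\chi-\bar\chi)$. The result is
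\begin{align*}
\int_B\eta\,(A^\e-A_T)\nabla u\cdot\xi
={}&-\int_B(q-\bar q)\cdot(u\otimes\nabla\eta)-\int_B\eta\,(\chi-\bar\chi)\cdot(u+F)\\
&+\int_BA^\e\nabla u\cdot\big((\chi-\bar\chi)\otimes\nabla\eta\big).
\end{align*}
Since $u\otimes\nabla\eta\in H_0^1(B)$, it follows from \eqref{corr-est} that each term on the right is bounded by $C\omega(T)\{\|u\|_{H^1(B)}+\|F\|_{L^2(B)}\}$.
\end{proof}

For a bounded open set $U$ and $\Phi\in L^2(U;\R^{m\times d})$, put
$$
U_t=\{x\in U:\dist(x,\partial U)>t\},\qquad S_t\Phi=\varphi_t*(\mathbf 1_{U_t}\Phi).
$$

\begin{theorem}\label{thm-flux}
There is a constant matrix $\hA$, depending only on $A$ and satisfying \eqref{ell} with $\mu^3$ in place of $\mu$, for which the following holds. If $U$ is a bounded open set, $u\in H^1(U;\R^m)$ and $\cL_\e(u)=F\in L^2$ in $U$, then for all $t\ge\e$ and $\Phi\in L^2(U;\R^{m\times d})$,
\begin{equation}\label{flux}
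\begin{aligned}
\Big|\int_U(A^\e-\hA)\nabla u\cdot\Phi\Big|
\le C&\big\{\omega(t/\e)\|\Phi\|_{L^2(U)}+\|\Phi-S_t\Phi\|_{L^2(U)}\big\}\\
&\times\big\{\|\nabla u\|_{L^2(U)}+t\|F\|_{L^2(U)}\big\}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Let $T=t/\e$ and $G=(A^\e-A_T)\nabla u$. Since $\varphi$ is even,
$$
\int_UG\cdot\Phi=\int_{U_t}(\varphi_t*G)\cdot\Phi+\int_UG\cdot(\Phi-S_t\Phi).
$$
Lemma \ref{lem-tartar} and Fubini's theorem give
$$
\|\varphi_t*G\|_{L^2(U_t)}\le C\omega(T)\big\{\|\nabla u\|_{L^2(U)}+t\|F\|_{L^2(U)}\big\}.
$$
This proves \eqref{flux} with $A_T$ in place of $\hA$. It remains to find an elliptic matrix $\hA$ such that $|\hA-A_T|\le C\omega(T)$ for all $T\ge1$.

Given $R$ and $\xi$, solve $\cL_1(u)=0$ in $B_R$ with $u=\xi x$ on $\partial B_R$, and set $A^{(R)}\xi=\fint_{B_R}A\nabla u$. We have $\fint_{B_R}\nabla u=\xi$, and testing with $u-\xi x$ gives
$$
A^{(R)}\xi\cdot\xi=\fint_{B_R}A\nabla u\cdot\nabla u\ge\mu\fint_{B_R}|\nabla u|^2\ge\mu|\xi|^2 .
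$$
It follows that $(\fint_{B_R}|\nabla u|^2)^{1/2}\le\mu^{-2}|\xi|$ and $|A^{(R)}\xi|\le\mu^{-3}|\xi|$. Let $\hA$ be a limit point of $A^{(R)}$ as $R\to\infty$. Apply the inequality already proved to this $u$, with $\e=1$, $t=T$, $U=B_R$ and $\Phi$ constant. Since $S_T\Phi=\Phi$ in $B_{R-2T}$, we obtain, for $R>2T$,
$$
|A^{(R)}-A_T|\le C\omega(T)+C(T/R)^{1/2}.
$$
Letting $R\to\infty$ along the chosen sequence completes the proof.
\end{proof}

\section{Schauder estimates and the adjoint problem}

In this section we construct the function $v$ in \eqref{idea}. From now on the two boundary conditions are treated together. We set
\begin{align*}
V&=H_0^1(\Omega;\R^m),&\Lambda&=\|F\|_{L^p(\Omega)}+\|f\|_{C^{1,\beta}(\partial\Omega)}&&\text{for \eqref{DP}},\\
V&=H^1(\Omega;\R^m),&\Lambda&=\|F\|_{L^p(\Omega)}+\|g\|_{C^{\beta}(\partial\Omega)}&&\text{for \eqref{NP}}.
\end{align*}
In the second case the Lax--Milgram theorem is applied modulo constants. We may assume that $p<\infty$ and, after a dilation, that $\Omega$ has diameter one. Let $\sigma=\min\{\beta,\lambda,1-d/p,1/2\}$. For $x\in\Omega$ and $r>0$, let
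$$
D(x,r)=B(x,r)\cap\Omega,\qquad \|h\|_{x,r}=\Big(r^{-d}\int_{D(x,r)}|h|^2\Big)^{1/2}.
$$

The next lemma is the classical local Schauder estimate for systems in divergence form; see \cite{ADN}, \cite[Chapter 6]{M} and \cite[Chapter 5]{GM}. It involves no homogenization. Except in the last step of the proof, we apply it only with constant coefficients.

\begin{lemma}\label{lem-schauder}
Let $x\in\Omega$ and $0<r\le1$. Let $a$ satisfy \eqref{ell} with $\mu^3$ in place of $\mu$, and let $r^\sigma[a]_{C^{0,\sigma}(D(x,r))}\le L$. Suppose that $u\in H^1(D(x,r);\R^m)$ is a weak solution of $-\dv(a\nabla u)=F$ in $D(x,r)$, with either $u=f$ or $n\cdot a\nabla u=g$ on $B(x,r)\cap\partial\Omega$. Then
\begin{multline*}
\|\nabla u\|_{L^\infty(D(x,r/2))}+r^\sigma[\nabla u]_{C^{0,\sigma}(D(x,r/2))}\\
\le C\big\{\|\nabla u\|_{x,r}+r^{1-d/p}\|F\|_{L^p(D(x,r))}+b\big\},
\end{multline*}
where $b=\|f\|_{C^{1,\sigma}(\partial\Omega)}$ or $b=\|g\|_{C^\sigma(\partial\Omega)}$, respectively, and $C$ depends only on $m$, $\mu$, $p$, $\sigma$, $L$ and $\Omega$.
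\end{lemma}

Fix $x_0\in\Omega$ and $r>0$, and write $D=D(x_0,2r)$. For $\phi\in V$ define
$$
\phi^\#=\begin{cases}
\phi&\text{in the Dirichlet case, if $B(x_0,2r)$ meets $\partial\Omega$},\\[2pt]
\phi-\fint_D\phi&\text{otherwise}.
\end{cases}
$$
Then $\zeta\phi^\#\in V$ for every $\zeta\in C_0^\infty(B(x_0,2r))$. We shall use the Sobolev--Poincar\'e inequality, in a ball or in a boundary cylinder containing $D$, in the following form. There are $r_0\in(0,1)$ and $\kappa\ge2$, depending only on $\Omega$, such that for $r\le r_0$ and $\phi\in V$,
\begin{equation}\label{SP}
\Big(r^{-d}\int_D|\phi^\#|^{\bar p}\Big)^{1/\bar p}\le Cr\,\|\nabla\phi\|_{x_0,\kappa r},
\qquad \bar p=\frac{2d}{d-1}.
\end{equation}

\begin{lemma}\label{lem-dual}
Let $r\le r_0$, and let $e:D\to\R^m$ be measurable with $|e|\le1$. There is $v\in V$ such that
\begin{equation}\label{dual}
\int_\Omega\hA\nabla\phi\cdot\nabla v=r^{-d-1}\int_De\cdot\phi^\#\qquad\text{for all }\phi\in V .
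\end{equation}
Let $s_j=2^jr$, and let $J$ be the first index with $s_J\ge1$. Then $\nabla v=\sum_{j=0}^J\Phi_j$ in $\Omega$, where $\Phi_j$ vanishes outside $D(x_0,2s_j)$ and
\begin{equation}\label{Phi}
\|\Phi_j\|_{L^\infty(\Omega)}+s_j^\sigma[\Phi_j]_{C^{0,\sigma}(\Omega)}\le Cs_j^{-d}.
\end{equation}
\end{lemma}

\begin{proof}
Denote the right side of \eqref{dual} by $\ell(\phi)$. By \eqref{SP}, $|\ell(\phi)|\le C\|\nabla\phi\|_{x_0,\kappa r}$. Hence $v$ exists, and $\|\nabla v\|_{L^2(\Omega)}\le Cr^{-d/2}$. We claim that
\begin{equation}\label{tail}
I(s):=\|\nabla v\|_{L^2(\Omega\setminus B(x_0,s))}\le Cs^{-d/2}\qquad\text{for }0<s\le1 .
\end{equation}
For $s\le2\kappa r$ this follows from the preceding bound. For $s>2\kappa r$, let $\phi\in V$ solve
$$
\int_\Omega\hA\nabla\phi\cdot\nabla\psi=\int_{\Omega\setminus B(x_0,s)}\nabla v\cdot\nabla\psi\qquad\text{for all }\psi\in V .
$$
Then $\|\nabla\phi\|_{L^2(\Omega)}\le CI(s)$, and Lemma \ref{lem-schauder} applies to $\phi$ in $D(x_0,s)$ with zero data. Taking $\psi=v$, we get
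$$
I(s)^2=\ell(\phi)\le C\|\nabla\phi\|_{L^\infty(D(x_0,s/2))}\le Cs^{-d/2}I(s),
$$
which proves \eqref{tail}.

Next, $\ell(\phi)=\int_\Omega h\cdot\phi$, where $h$ is either $r^{-d-1}\mathbf 1_De$ or $r^{-d-1}\mathbf 1_D(e-\fint_De)$. Thus $-\dv(\hA^*\nabla v)=h$ with zero boundary data, and $|h|\le2r^{-d-1}\mathbf 1_D$. Take a smooth partition of unity $\zeta_0,\dots,\zeta_J$ on $\Omega$ with $0\le\zeta_j\le1$ and $|\nabla\zeta_j|\le C/s_j$, such that $\zeta_j$ is supported in $B(x_0,2s_j)$ and, for $j\ge1$, vanishes in $B(x_0,s_j/2)$. Put $\Phi_j=\zeta_j\nabla v$.

Let $x\in\Omega$ lie in the support of $\zeta_j$. Then $\|\nabla v\|_{x,s_j/4}\le Cs_j^{-d}$, by the energy bound if $j=0$ and by \eqref{tail} if $j\ge1$. Also $|h|\le Cs_j^{-d-1}$ in $D(x,s_j/4)$, since $h$ vanishes there when $j\ge3$. Lemma \ref{lem-schauder} now bounds $|\nabla v|$ and $s_j^\sigma[\nabla v]_{C^{0,\sigma}}$ on $D(x,s_j/8)$ by $Cs_j^{-d}$. This gives \eqref{Phi}.
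\end{proof}

\section{Lipschitz estimates at large scale and proof of Theorems \ref{thm-D} and \ref{thm-N}}

In this section we carry out the absorption argument, which does not use the continuity of $A$, and then pass to small scales.

\begin{theorem}\label{thm-large}
Assume \eqref{ell} and \eqref{dini}. There is $K\ge2$, independent of $\e$ and of the data, such that every weak solution of \eqref{DP} or \eqref{NP} satisfies
\begin{equation}\label{large}
\sup_{x\in\Omega}\|\nabla u_\e\|_{x,r}\le C\Lambda,\qquad\text{where } r=\min\{K\e,r_0\}.
\end{equation}
\end{theorem}

\begin{proof}
The number $K$ will be chosen at the end, and the constants $C$ do not depend on it. If $r=r_0$, then \eqref{large} follows from the energy estimate $\|\nabla u_\e\|_{L^2(\Omega)}\le C\Lambda$. We therefore assume $r=K\e\le r_0$.

Let $u_0$ solve the same boundary value problem with $\hA$ in place of $A^\e$. (In the Neumann case the data are compatible because $u_\e$ exists.) Then $w=u_\e-u_0\in V$ and
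\begin{equation}\label{same}
\int_\Omega A^\e\nabla u_\e\cdot\nabla\phi=\int_\Omega\hA\nabla u_0\cdot\nabla\phi\qquad\text{for all }\phi\in V .
\end{equation}
The energy estimate and Lemma \ref{lem-schauder} give $\|\nabla u_0\|_{L^\infty(\Omega)}\le C\Lambda$. Define the finite quantity
$$
M=\Lambda+\sup_{x\in\Omega}\|\nabla u_\e\|_{x,r}.
$$
For $s\ge r$, the set $D(x,s)$ is covered by at most $C(s/r)^d$ balls of radius $r$ centered in $\Omega$. Hence
\begin{equation}\label{cover}
\|\nabla u_\e\|_{x,s}+\|\nabla w\|_{x,s}\le CM\qquad\text{for }x\in\Omega,\ s\ge r .
\end{equation}

Fix $x_0\in\Omega$. Apply Lemma \ref{lem-dual} with $e=w^\#/|w^\#|$, where $e=0$ if $w^\#=0$. Taking $\phi=w$ in \eqref{dual} and $\phi=v$ in \eqref{same}, we obtain
\begin{equation}\label{rep}
r^{-d-1}\int_D|w^\#|=\int_\Omega\hA\nabla w\cdot\nabla v
=\sum_{j=0}^J\int_\Omega(\hA-A^\e)\nabla u_\e\cdot\Phi_j .
\end{equation}
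We estimate the $j$th term by Theorem \ref{thm-flux}, with
$$
s=s_j\le2,\qquad U=D(x_0,4s),\qquad t=\sqrt{\e s},\qquad\text{so that}\quad \frac t\e=\frac st=(2^jK)^{1/2}.
$$
Since $\Phi_j$ vanishes outside $B(x_0,2s)$ and $t\le s$, we have $\mathbf 1_{U_t}\Phi_j=\mathbf 1_{\Omega_t}\Phi_j$. By \eqref{Phi}, it follows that $|\Phi_j-S_t\Phi_j|\le Cs^{-d}(t/s)^\sigma$ in $U\cap\Omega_{2t}$. The remaining set $U\setminus\Omega_{2t}$ has measure at most $Cts^{d-1}$, and on it $|\Phi_j-S_t\Phi_j|\le Cs^{-d}$. As $\sigma\le1/2$, we conclude that
$$
\|\Phi_j\|_{L^2(U)}\le Cs^{-d/2},\qquad\|\Phi_j-S_t\Phi_j\|_{L^2(U)}\le Cs^{-d/2}(t/s)^\sigma .
$$
Moreover, by \eqref{cover} and H\"older's inequality,
$$
\|\nabla u_\e\|_{L^2(U)}+t\|F\|_{L^2(U)}\le Cs^{d/2}\big\{M+s^{1-d/p}\|F\|_{L^p(\Omega)}\big\}\le Cs^{d/2}M .
$$
Thus the $j$th term in \eqref{rep} is at most $C\{\omega(t/\e)+(t/s)^\sigma\}M$. Summing over $j$ gives
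\begin{equation}\label{L1}
r^{-d-1}\int_D|w^\#|\le C\delta(K)M,
\end{equation}
where, since $\rho$ is nonincreasing,
$$
\delta(K):=\sum_{j=0}^\infty\Big\{\rho\big((2^jK)^{1/4}\big)+(2^jK)^{-\sigma/2}\Big\}
\le C\int_{(K/2)^{1/4}}^\infty\rho(R)\,\frac{dR}{R}+CK^{-\sigma/2}.
$$
By \eqref{dini}, $\delta(K)\to0$ as $K\to\infty$.

It remains to return to the gradient. By \eqref{SP} and \eqref{cover}, the $L^{\bar p}$ average of $w^\#$ over $D$ is at most $CrM$. Interpolating between this bound and \eqref{L1}, we find
$$
\|w^\#\|_{x_0,2r}\le Cr\,\delta(K)^\theta M,\qquad\theta=\frac1{d+1}.
$$
By \eqref{same}, $\int_\Omega A^\e\nabla w\cdot\nabla\phi=\int_\Omega(\hA-A^\e)\nabla u_0\cdot\nabla\phi$ for all $\phi\in V$. Take $\phi=\zeta^2w^\#$, where $\zeta\in C_0^\infty(B(x_0,2r))$ is a standard cut-off function equal to one on $B(x_0,r)$. This gives Caccioppoli's inequality
$$
\|\nabla w\|_{x_0,r}\le\frac Cr\|w^\#\|_{x_0,2r}+C\|\nabla u_0\|_{L^\infty(D)}\le C\delta(K)^\theta M+C\Lambda .
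$$
Adding the bound for $\nabla u_0$ and taking the supremum over $x_0$, we arrive at
$$
M\le C\delta(K)^\theta M+C\Lambda .
$$
We now fix $K$ so large that $C\delta(K)^\theta\le1/2$. Then $M\le2C\Lambda$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm-D} and \ref{thm-N}]
Let $x\in\Omega$, and let $r\le K\e$ be as in \eqref{large}. By \eqref{hol},
$$
r^\sigma[A^\e]_{C^{0,\sigma}(D(x,r))}\le2\tau(r/\e)^\lambda\le2\tau K^\lambda .
$$
Lemma \ref{lem-schauder}, with $a=A^\e$ and $L=2\tau K^\lambda$, and Theorem \ref{thm-large} give
$$
\|\nabla u_\e\|_{L^\infty(D(x,r/2))}\le C\big\{\|\nabla u_\e\|_{x,r}+\Lambda\big\}\le C\Lambda .
$$
Since $x$ is arbitrary, both theorems follow.
\end{proof}

\begin{remark}
Local interior and boundary estimates follow by inserting a weight. Let $x_1\in\Omega$ and $0<R\le1$. Suppose that $u_\e\in H^1(\Omega;\R^m)$ satisfies the equation and the boundary condition only inside $B(x_1,R)$, as happens when a local solution is multiplied by a cut-off function. Then
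\begin{equation}\label{local}
\|\nabla u_\e\|_{L^\infty(D(x_1,R/2))}\le CR^{-d/2}\Lambda',\qquad
\Lambda'=\|\nabla u_\e\|_{L^2(\Omega)}+R^{d/2}\Lambda .
\end{equation}
Indeed, define $u_0\in u_\e+V$ by \eqref{same}, and let $\mathfrak d(x)=(R-|x-x_1|)_+$. Then $\|\nabla u_0\|_{L^2(\Omega)}\le C\Lambda'$, and $u_0$ solves the homogenized problem inside $B(x_1,R)$. So $\mathfrak d^{d/2}|\nabla u_0|\le C\Lambda'$ by Lemma \ref{lem-schauder}. For $r=K\e\le r_0$, put
$$
M=\Lambda'+\sup_{x\in\Omega}\mathfrak d(x)^{d/2}\|\nabla u_\e\|_{x,r}.
$$
Points with $\mathfrak d(x_0)\le10\kappa r$ contribute at most $C\Lambda'$ to the supremum. At any other point, \eqref{cover} holds for $r\le s\le\mathfrak d(x_0)/2$ with $\mathfrak d(x_0)^{-d/2}M$ in place of $M$, and the terms of \eqref{rep} with $s_j\le\mathfrak d(x_0)/10$ are estimated as before. Each remaining term is at most $Cs_j^{-d/2}\Lambda'$ by the Cauchy--Schwarz inequality. Hence \eqref{L1} holds with right side $C\mathfrak d(x_0)^{-d/2}\{\delta(K)M+\Lambda'\}$. Interpolation and Caccioppoli's inequality then give
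$$
M\le C\{\delta(K)M+\Lambda'\}^\theta M^{1-\theta}+C\Lambda',
$$
so that $M\le C\Lambda'$ for large $K$. Applying Lemma \ref{lem-schauder} at the radius $\min\{K\e,r_0,R/2\}$ yields \eqref{local}.
\end{remark}

\end{document}
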